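\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,hyperref}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\C}{\mathbb{C}}
\newcommand{\sha}{\mathscr{A}}
\newcommand{\shc}{\mathscr{C}}
\newcommand{\shd}{\mathscr{D}}
\newcommand{\shh}{\mathscr{H}}
\newcommand{\shm}{\mathscr{M}}
\newcommand{\shn}{\mathscr{N}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\cc}{{\C\textup{-c}}}
\newcommand{\DXS}{\shd_{X\times S/S}}
\newcommand{\pOS}{p_X^{-1}\sho_S}
\newcommand{\RH}{\mathrm{RH}^S}
\newcommand{\rh}{R\shh\!om}
\DeclareMathOperator{\pDR}{{}^{\mathrm p}DR}
\DeclareMathOperator{\pSol}{{}^{\mathrm p}Sol}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{Supp}

\theoremstyle{plain}
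\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[$t$-exactness via Nakayama's lemma]{Nakayama's lemma and $t$-exactness of the relative de Rham functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fiorot and Monteiro Fernandes on the $t$-exactness of the de Rham functor for relative holonomic $\shd$-modules, over a parameter manifold of any dimension. Each condition in the definition of perversity is the vanishing of a half-exact functor, and Nakayama's lemma reduces this vanishing to the case without parameters. The $t$-exactness of the solution functor and of the relative Riemann-Hilbert functor follows. No description of the dual $t$-structures is needed.
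\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction.}
Throughout, $X$ and $S$ are complex manifolds, and $S$ is regarded as a space of parameters through the projection $p_X:X\times S\to S$. The dimension of a complex manifold $Z$ is written $d_Z$.

Monteiro Fernandes and Sabbah showed in \cite{MFS1} that the shifted de Rham and solution functors, $\pDR$ and $\pSol$, send holonomic complexes of $\DXS$-modules to $S$-$\C$-constructible complexes of $\pOS$-modules. For $d_S=1$ they constructed in \cite{MFS2} a right quasi-inverse $\RH$ of $\pSol$. Holonomic complexes carry the standard $t$-structure $P$, and constructible complexes carry the perverse $t$-structure $p$. When $d_S\geq1$ neither is self-dual, so there are two further $t$-structures, their duals $\Pi$ and $\pi$.

By derived restriction to the fibers of $p_X$, it was proved in \cite[Prop.~1.15]{MFS2} that the de Rham complex of a holonomic module lies in perverse degrees $[-d_S,0]$, and is perverse if the module is $\pOS$-flat. Fiorot and Monteiro Fernandes removed the flatness assumption. They proved in \cite[Th.~4.1, Cor.~4.3, Th.~4.2]{FMF} that $\pDR$, $\pSol$ and, for $d_S=1$, $\RH$ are $t$-exact for the appropriate pairs of $t$-structures. Their argument passes to the dual side and describes $\Pi$ and $\pi$ by conditions on supports. This requires a structure theorem for relative characteristic varieties, based on involutivity, together with codimension estimates for $\mathscr{E}xt$ sheaves and Kashiwara's dual $t$-structure on coherent $\sho_S$-modules \cite{Ka2}. A separate argument, using torsion pairs and the supports of torsion perverse sheaves, treats $\RH$. We know of no other proof; the later papers \cite{FMFS1} and \cite{FMFS2} rely on \cite{FMF} for these $t$-structures.

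Our purpose is to obtain the same exactness statements directly (Theorems \ref{T:DR} and \ref{T:RH}, Corollary \ref{C:Sol}). Perversity of $\pDR\shm$ means that certain cohomology groups of its stalks and costalks vanish. Each of these groups is a finitely generated $\sho_{S,s}$-module and is a half-exact functor of $\shm$. By Nakayama's lemma, such a functor is zero as soon as it is zero on the modules annihilated by the maximal ideal of $\sho_{S,s}$. These are ordinary holonomic $\shd_X$-modules, to which Kashiwara's perversity theorem \cite{Ka1} applies. Since derived restriction is never used, there is no loss of $d_S$ degrees, and the support and cosupport conditions are proved together. Moreover, $\pDR$ kills no nonzero holonomic module, so it reflects the $t$-structures, and this gives the statement on $\RH$ without any reference to its construction.

The algebraic tool is not new: Nakayama's lemma for half-exact functors goes back to Grothendieck \cite[\S7.5]{EGA} and to Ogus and Bergman \cite{OB}. We prove the variant we need in Section \ref{S:1}. The closest earlier argument for $\shd$-modules is that of D'Agnolo, Guillermou and Schapira \cite[\S5]{DGS}, who prove the $t$-exactness of the de Rham functor over $\C[[\hbar]]$ by separating the $\hbar$-torsion from the rest. Our proof can be seen as an iteration of that step along a coordinate system of $S$.

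Apart from basic facts on $\shd$-modules and sheaves, we use only the three results recalled in Section \ref{S:reminder}, all of which are also used in \cite{FMF}. No result of \cite{FMF} is used. Its explicit descriptions of $\Pi$ and $\pi$ are of independent interest and are not reproved here.

\section{Half-exact functors and $t$-structures}\label{S:1}

A covariant additive functor $T$ between abelian categories is \emph{half-exact} if, for each short exact sequence $0\to M'\to M\to M''\to0$, the sequence $T(M')\to T(M)\to T(M'')$ is exact. An abelian category is \emph{Noetherian} if every increasing sequence of subobjects of an object is stationary.

\begin{lemma}[cf.\ \cite{OB}]\label{L:Nak}
Let $R$ be a commutative local ring and let $t_1,\dots,t_\ell$ be elements of its maximal ideal. Let $\sha$ be an $R$-linear Noetherian abelian category, and let $T:\sha\to\mathrm{Mod}(R)$ be an $R$-linear half-exact functor whose values are finitely generated. If $T$ vanishes on the objects annihilated by all of $t_1,\dots,t_\ell$, then $T=0$.
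\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Set $t=t_\ell$. The objects annihilated by $t$ form a full abelian subcategory, stable under subquotients. By induction, $T$ vanishes on it.

Let $M\in\sha$. For each $k\geq0$ we have $T(t^kM/t^{k+1}M)=0$, so the inclusion $t^{k+1}M\subset t^kM$ induces a surjection
\begin{equation}\label{E:onto}
T(t^{k+1}M)\twoheadrightarrow T(t^kM).
\end{equation}
Choose $n$ such that $\Ker t^n=\Ker t^{n+1}$ in $M$. Multiplication by $t$ on $t^nM$ then factors as
\[
t^nM\xrightarrow{\ \sim\ }t^{n+1}M\hookrightarrow t^nM.
\]
By \eqref{E:onto}, $t$ acts surjectively on $T(t^nM)$, which is therefore zero by Nakayama's lemma. By \eqref{E:onto} again, $T(M)$ is a quotient of $T(t^nM)$.
\end{proof}

We also record a standard fact on $t$-structures (see \cite[\S1.3]{BBD} for the formalism).

\begin{lemma}\label{L:heart}
Let $\Phi:\shc\to\shc'$ be a triangulated functor between categories with $t$-structures, that of $\shc$ being bounded. Assume that $\Phi$ sends the heart into the heart.
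\begin{enumerate}
\item The functor $\Phi$ is $t$-exact.
\item If $\Phi(A)\neq0$ for every nonzero object $A$ of the heart, then $\Phi(C)\in\shc'^{\leq0}$ implies $C\in\shc^{\leq0}$, and $\Phi(C)\in\shc'^{\geq0}$ implies $C\in\shc^{\geq0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $C$ is a finite iterated extension of the objects $H^j(C)[-j]$, which gives (1). Hence $\Phi$ preserves truncation triangles, and $H^j(\Phi(C))\simeq\Phi(H^j(C))$. Under the assumption of (2), $C$ and $\Phi(C)$ thus have nonzero cohomology in the same degrees.
\end{proof}

A contravariant functor will be called $t$-exact if it sends $\shc^{\leq0}$ into $\shc'^{\geq0}$ and $\shc^{\geq0}$ into $\shc'^{\leq0}$.

\section{The category $\rD^\rb_\hol(\DXS)$}

A coherent module $\shm$ over the sheaf $\DXS$ of relative differential operators is \emph{holonomic} if $\Char\shm\subset\Lambda\times S$ for a closed conic analytic Lagrangian subset $\Lambda$ of $T^*X$. By a \emph{stratification} of $X$ we mean a complex analytic $\mu$-stratification. Given $\Lambda$, any stratification has a refinement $(X_\alpha)$ such that
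\begin{equation}\label{E:strat}
\Lambda\subset\textstyle\bigsqcup_\alpha T^*_{X_\alpha}X
\end{equation}
(see \cite[\S8.5]{KS}).

The category $\rD^\rb_\hol=\rD^\rb_\hol(\DXS)$ of bounded complexes with holonomic cohomology has an involutive duality (\cite[\S3]{MFS1})
\[
\bD\shm=\rh_{\DXS}\bigl(\shm,\DXS\otimes_{\sho_{X\times S}}(\Omega^{d_X}_{X\times S/S})^{\otimes-1}\bigr)[d_X].
\]
We write $P$ for the standard $t$-structure, which is bounded, and define $\Pi$ by
\[
{}^\Pi\rD^{\leq0}_\hol=\bD({}^P\rD^{\geq0}_\hol),\qquad
{}^\Pi\rD^{\geq0}_\hol=\bD({}^P\rD^{\leq0}_\hol).
\]
We set
\begin{align*}
\pDR\shm&=\rh_{\DXS}(\sho_{X\times S},\shm)[d_X],\\
\pSol\shm&=\rh_{\DXS}(\shm,\sho_{X\times S})[d_X].
\end{align*}
For a module $\shm$, the object $\pDR\shm$ is represented by the $\pOS$-linear complex $\Omega^{\bullet+d_X}_{X\times S/S}\otimes_{\sho_{X\times S}}\shm$.

\begin{notation}\label{N:germs}
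Fix $\Lambda$ and a point $(x,s)\in X\times S$. We denote by $\sha_{\Lambda,x,s}$ the following category of germs. An object is a coherent $\DXS$-module $\shn$, defined on some open neighbourhood $U\times V$ of $(x,s)$, such that $\Char\shn\subset\Lambda\times S$. Morphisms are germs at $(x,s)$ of $\DXS$-linear morphisms.
\end{notation}

\begin{lemma}\label{L:germs}
Let $t_1,\dots,t_{d_S}$ be coordinates on $S$ centered at $s$.
\begin{enumerate}
\item The category $\sha_{\Lambda,x,s}$ is $\sho_{S,s}$-linear, abelian and Noetherian.
\item Let $\shn\in\sha_{\Lambda,x,s}$ be annihilated by $t_1,\dots,t_{d_S}$. After shrinking $U\times V$, there is a holonomic $\shd_U$-module $\shn_0$ with $\Char\shn_0\subset\Lambda$ such that
\[
\pDR\shn\simeq\iota_*\pDR\shn_0,
\]
where $\iota$ is the inclusion of $U=U\times\{s\}$ in $U\times V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Linearity holds because $\pOS$ is central in $\DXS$. Kernels and cokernels are computed on representatives; they are coherent and satisfy the same bound on the characteristic variety. So the category is abelian. The stalk functor at $(x,s)$ is exact, and it kills no nonzero object, since a coherent module with zero stalk vanishes near that point. Its values are finitely generated modules over the Noetherian ring $(\DXS)_{(x,s)}$. Hence increasing sequences of subobjects are stationary.

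(2) We may assume that the $t_i$ are coordinates on $V$ and annihilate $\shn$ on $U\times V$. The quotient of $\shd_{U\times V/V}$ by the ideal they generate is $\iota_*\shd_U$, as a filtered ring. So $\shn=\iota_*\shn_0$ for a coherent $\shd_U$-module $\shn_0$. A good filtration of $\shn$ is also one of $\shn_0$, whence $\Char\shn=\Char\shn_0\times\{s\}$. Finally, $\Omega^k_{U\times V/V}\otimes\shn=\iota_*(\Omega^k_U\otimes\shn_0)$ for all $k$, compatibly with the differentials.
\end{proof}

The next lemma is not needed for the $t$-exactness of $\pDR$ or $\pSol$. It serves for the converse implications, and through them for $\RH$. The reduction to a maximal stratum is the one used in \cite[Prop.~1.9]{MFS2}.

\begin{lemma}\label{L:nonzero}
If $\shm$ is a nonzero holonomic $\DXS$-module, then $\pDR\shm\neq0$.
\end{lemma}

\begin{proof}
Let $\Char\shm\subset\Lambda\times S$ and choose a stratification satisfying \eqref{E:strat}. Among the strata $Z$ such that $Z\times S$ meets $\supp\shm$, take one of maximal dimension, and let $(x,s)$ be a point of the intersection. Near $x$ all other strata have larger dimension. After shrinking $X$ around $x$, we may thus assume that $Z$ is closed and that $\shm$ is supported on $Z\times S$. Then $\Char\shm\subset T^*_ZX\times S$ by \eqref{E:strat}.

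By Kashiwara's equivalence, $\shm$ is the direct image under $i:Z\times S\hookrightarrow X\times S$ of a nonzero coherent $\shd_{Z\times S/S}$-module $\shn$, and $\pDR\shm\simeq i_*\pDR\shn$ (\cite[Th.~1.5, Th.~1.17]{MFS2}). As $\Char\shm$ is the inverse image of $\Char\shn$ under $T^*X|_Z\times S\to T^*Z\times S$, the variety $\Char\shn$ lies in the zero section. So $\shn$ is a coherent $\sho_{Z\times S}$-module with an integrable relative connection. Such a module is generated by its sheaf $\shn^\nabla$ of horizontal sections (\cite[Th.~I.2.23]{De}). Hence $\shh^{-d_Z}\pDR\shm\simeq i_*\shn^\nabla\neq0$.
\end{proof}

\section{The category $\rD^\rb_\cc(\pOS)$}

A complex $F\in\rD^\rb(\pOS)$ is \emph{$S$-$\C$-constructible} if there is a stratification $(X_\alpha)$, said to be \emph{adapted} to $F$, such that each $\shh^jF|_{X_\alpha\times S}$ is locally the sheaf-theoretic inverse image of a coherent $\sho_S$-module. These complexes form a triangulated category $\rD^\rb_\cc=\rD^\rb_\cc(\pOS)$, with the involutive duality $\bD F=\rh_{\pOS}(F,\pOS)[2d_X]$ (\cite[Prop.~2.23]{MFS1}).

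For $x\in X$, let $i_x:\{x\}\times S\hookrightarrow X\times S$ be the inclusion. For every $F\in\rD^\rb_\cc$ we have
\begin{equation}\label{E:finite}
i_x^{-1}F\in\rD^\rb_\coh(\sho_S),\qquad i_x^!F\in\rD^\rb_\coh(\sho_S).
\end{equation}
The first assertion holds by definition. The second follows from the first and the isomorphism $i_x^!F\simeq\rh_{\sho_S}(i_x^{-1}\bD F,\sho_S)$ (\cite[Rem.~2.24]{MFS1}).

\begin{definition}[{\cite[\S2.7]{MFS1}}]\label{D:perv}
The \emph{perverse} $t$-structure $p$ on $\rD^\rb_\cc$ is defined as follows. A complex $F$ belongs to ${}^p\rD^{\leq0}_\cc$ (resp.\ to ${}^p\rD^{\geq0}_\cc$) if, for some adapted stratification $(X_\alpha)$, condition \eqref{E:supp} (resp.\ \eqref{E:cosupp}) holds for all $\alpha$ and all $(x,s)\in X_\alpha\times S$:
\begin{align}
\shh^j(i_x^{-1}F)_s&=0\quad\text{for }j>-d_{X_\alpha},\label{E:supp}\\
\shh^j(i_x^{!}F)_s&=0\quad\text{for }j<d_{X_\alpha}.\label{E:cosupp}
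\end{align}
The objects of the heart are called \emph{perverse}. The dual $t$-structure $\pi$ is given by
\[
{}^\pi\rD^{\leq0}_\cc=\bD({}^p\rD^{\geq0}_\cc),\qquad
{}^\pi\rD^{\geq0}_\cc=\bD({}^p\rD^{\leq0}_\cc).
\]
\end{definition}

\begin{remark}\label{R:fiber}
Let $\iota:X\times\{s\}\hookrightarrow X\times S$ be the inclusion and let $G\in\rD^\rb(\C_X)$. Since $\iota$ is a closed embedding, $R\Gamma_{\{x\}\times S}\,\iota_*G\simeq\iota_*R\Gamma_{\{x\}}G$. Writing also $i_x$ for the inclusion of $x$ in $X$, we get
\[
\shh^j(i_x^{-1}\iota_*G)_s\simeq H^j(i_x^{-1}G),\qquad
\shh^j(i_x^{!}\iota_*G)_s\simeq H^j(i_x^{!}G).
\]
\end{remark}

\section{$t$-exactness of $\pDR$, $\pSol$ and $\RH$}

\subsection{Reminder on the three functors}\label{S:reminder}
We shall use the following results.

\begin{enumerate}
\item[(A)] \emph{The absolute case} (\cite{Ka1}; see also \cite[\S4.6]{HTT}). Let $\shn_0$ be a holonomic $\shd_X$-module and let $(X_\alpha)$ be a stratification with $\Char\shn_0\subset\bigsqcup_\alpha T^*_{X_\alpha}X$. Then $G=\pDR\shn_0$ is perverse and constructible with respect to $(X_\alpha)$. In particular, for $x\in X_\alpha$, we have $H^j(i_x^{-1}G)=0$ for $j>-d_{X_\alpha}$ and $H^j(i_x^!G)=0$ for $j<d_{X_\alpha}$.

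\item[(B)] \emph{Constructibility and duality} (\cite[Th.~3.7, Cor.~3.9, Th.~3.11]{MFS1}). For $\shm\in\rD^\rb_\hol$, the complexes $\pDR\shm$ and $\pSol\shm$ belong to $\rD^\rb_\cc$, and
\[
\pDR\bD\shm\simeq\bD\pDR\shm\simeq\pSol\shm.
\]

\item[(C)] \emph{The Riemann-Hilbert functor} (\cite[Th.~3]{MFS2}). If $d_S=1$, the contravariant functor $\RH$ sends $\rD^\rb_\cc$ to $\rD^\rb_\hol$ (indeed to complexes with regular holonomic cohomology), and $\pSol\RH(F)\simeq F$ for every $F\in\rD^\rb_\cc$.
\end{enumerate}

\subsection{The main results and their proofs}

\begin{theorem}\label{T:DR}
For any $X$ and $S$, the functor $\pDR:\rD^\rb_\hol\to\rD^\rb_\cc$ is $t$-exact from $P$ to $p$, and from $\Pi$ to $\pi$. More precisely, for $\shm\in\rD^\rb_\hol$,
\begin{align*}
\shm\in{}^P\rD^{\leq0}_\hol&\iff\pDR\shm\in{}^p\rD^{\leq0}_\cc,\\
\shm\in{}^\Pi\rD^{\leq0}_\hol&\iff\pDR\shm\in{}^\pi\rD^{\leq0}_\cc,
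\end{align*}
and the same holds with all inequalities reversed.
\end{theorem}

\begin{theorem}\label{T:RH}
Let $d_S=1$. The contravariant functor $\RH$ is $t$-exact from $p$ to $\Pi$, and from $\pi$ to $P$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:DR}]
\emph{Step 1.} We show that $\pDR\shm$ is perverse for every holonomic module $\shm$.

Let $\Char\shm\subset\Lambda\times S$. Choose a stratification $(X_\alpha)$ which is adapted to $\pDR\shm$ and satisfies \eqref{E:strat}. Fix $(x,s)\in X_\alpha\times S$, and let $T:\sha_{\Lambda,x,s}\to\mathrm{Mod}(\sho_{S,s})$ be any one of the functors
\begin{align*}
\shn&\longmapsto\shh^j(i_x^{-1}\pDR\shn)_s\qquad(j>-d_{X_\alpha}),\\
\shn&\longmapsto\shh^j(i_x^{!}\pDR\shn)_s\qquad(j<d_{X_\alpha}).
\end{align*}
These are well defined on germs, since all the operations involved commute with restriction to open subsets. By Definition \ref{D:perv}, it is enough to prove that $T=0$.

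We apply Lemma \ref{L:Nak} to $R=\sho_{S,s}$, to coordinates $t_1,\dots,t_{d_S}$ centered at $s$, and to the category $\sha_{\Lambda,x,s}$, as Lemma \ref{L:germs}(1) allows. There are three hypotheses to check.
\begin{itemize}
\item $T$ is $R$-linear and half-exact. Indeed, the relative de Rham complex is $\pOS$-linear. A short exact sequence of germs is represented by a short exact sequence near $(x,s)$, which gives a distinguished triangle of de Rham complexes, and hence a long exact cohomology sequence after applying $i_x^{-1}$ or $i_x^!$.
\item The values of $T$ are finitely generated, by (B) and \eqref{E:finite} applied on $U\times V$.
\item $T(\shn)=0$ if $\shn$ is annihilated by $t_1,\dots,t_{d_S}$. Indeed, Lemma \ref{L:germs}(2) gives $\pDR\shn\simeq\iota_*\pDR\shn_0$ with $\Char\shn_0\subset\Lambda$, and the vanishing follows from Remark \ref{R:fiber}, \eqref{E:strat} and (A).
\end{itemize}
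Thus $T=0$.

\emph{Step 2.} By Step 1 and Lemma \ref{L:heart}(1), $\pDR$ is $t$-exact from $P$ to $p$. Lemmas \ref{L:nonzero} and \ref{L:heart}(2) give the converse implications for $P$ and $p$. Applying these equivalences to $\bD\shm$, and using $\pDR\bD\shm\simeq\bD\pDR\shm$, we obtain those for $\Pi$ and $\pi$.
\end{proof}

\begin{corollary}\label{C:Sol}
For any $X$ and $S$, the contravariant functor $\pSol$ is $t$-exact from $P$ to $\pi$, and from $\Pi$ to $p$. More precisely, for $\shm\in\rD^\rb_\hol$,
\begin{align*}
\shm\in{}^P\rD^{\leq0}_\hol&\iff\pSol\shm\in{}^\pi\rD^{\geq0}_\cc,\\
\shm\in{}^\Pi\rD^{\leq0}_\hol&\iff\pSol\shm\in{}^p\rD^{\geq0}_\cc,
\end{align*}
and the same holds with all inequalities reversed.
\end{corollary}

\begin{proof}
Combine Theorem \ref{T:DR} with $\pSol\shm\simeq\bD\pDR\shm$ and the definition of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:RH}]
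Let $F\in\rD^\rb_\cc$ and set $\shm=\RH(F)$. By (C), $\shm\in\rD^\rb_\hol$ and $\pSol\shm\simeq F$. The four equivalences of Corollary \ref{C:Sol}, read from right to left, are the assertions to be proved.
\end{proof}

\begin{remark}
The assumption $d_S=1$ enters only through (C), and regularity plays no role. For any $S$, the same proof shows that every right quasi-inverse of $\pSol$ with values in $\rD^\rb_\hol$ is $t$-exact from $p$ to $\Pi$ and from $\pi$ to $P$. This covers the functor $\RH$ for arbitrary $d_S$ of \cite[Th.~2]{FMFS2}, although the proof of that theorem itself makes use of \cite{FMF}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{DGS} A.~D'Agnolo, S.~Guillermou and P.~Schapira, \emph{Regular holonomic $\shd[[\hbar]]$-modules}, Publ. RIMS Kyoto Univ. \textbf{47} (2011), 221--255; arXiv:0906.2175.

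\bibitem{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, 1970.

\bibitem{FMF} L.~Fiorot and T.~Monteiro Fernandes, \emph{$t$-structures for relative $\shd$-modules and $t$-exactness of the de Rham functor}, J. Algebra \textbf{509} (2018), 419--444; arXiv:1703.09319.

\bibitem{FMFS1} L.~Fiorot, T.~Monteiro Fernandes and C.~Sabbah, \emph{Relative regular Riemann-Hilbert correspondence}, Proc. London Math. Soc. \textbf{122} (2021), 434--457; arXiv:1906.09725.

\bibitem{FMFS2} L.~Fiorot, T.~Monteiro Fernandes and C.~Sabbah, \emph{Relative regular Riemann-Hilbert correspondence II}, Compositio Math. \textbf{159} (2023), 1413--1465; arXiv:2203.05444.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES \textbf{17} (1963).

\bibitem{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progress in Math. \textbf{236}, Birkh\"auser, 2008.

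\bibitem{Ka1} M.~Kashiwara, \emph{On the maximally overdetermined system of linear differential equations, I}, Publ. RIMS Kyoto Univ. \textbf{10} (1975), 563--579.

\bibitem{Ka2} M.~Kashiwara, \emph{$t$-structures on the derived categories of holonomic $\shd$-modules and coherent $\sho$-modules}, Moscow Math. J. \textbf{4} (2004), 847--868.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

\bibitem{MFS1} T.~Monteiro Fernandes and C.~Sabbah, \emph{On the de Rham complex of mixed twistor $\shd$-modules}, Int. Math. Res. Not. (2013), no.~21, 4961--4984; arXiv:1204.1331.

\bibitem{MFS2} T.~Monteiro Fernandes and C.~Sabbah, \emph{Riemann-Hilbert correspondence for mixed twistor $\shd$-modules}, J. Inst. Math. Jussieu \textbf{18} (2019), 629--672; arXiv:1609.04192.

\bibitem{OB} A.~Ogus and G.~Bergman, \emph{Nakayama's lemma for half-exact functors}, Proc. Amer. Math. Soc. \textbf{31} (1972), 67--74.

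\end{thebibliography}
\end{document}
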